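\documentclass[pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\e}{{\rm e}}
\newcommand{\zd}{{\rm d}}
\newcommand{\dr}{{\rm dr}}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Cov}{\operatorname{Cov}}
\allowdisplaybreaks[4]

\begin{document}

\title{Monotonic thermodynamics of the Lieb--Liniger gas at all couplings and temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Yang--Yang equation contains the whole thermodynamics of the repulsive Lieb--Liniger Bose gas, but its consequences are known mostly from expansions in limiting regimes and from numerical solutions.
This article proves strict inequalities that hold at every coupling, density and temperature.
At fixed density the local pair correlation $g_2$, and with it Tan's contact, increases strictly with the temperature, from its ground-state value to $2$.
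Equivalently, the entropy decreases strictly with the coupling, from the Bose--Einstein to the Fermi--Dirac value, and an adiabatic increase of the repulsion always heats the gas.
The thermal expansion coefficient is positive, and the Gr\"uneisen parameter stays strictly below its ideal-gas value $2$.
The proof uses a hyperbolic signature of the Lorentzian scattering kernel, which is shown to survive the dressing by a thermal sea of particles.
No small parameter and no numerical input are needed.
\end{abstract}

\maketitle

\section{Introduction}

In 1963 Lieb and Liniger~\cite{LL} solved the one-dimensional Bose gas with delta-function repulsion by Bethe's ansatz.
Six years later Yang and Yang~\cite{YY} reduced its thermodynamics to one nonlinear integral equation, and their formula for the pressure was later derived rigorously~\cite{DLP,Dorlas}.
With $\hbar=2m=k_{\rm B}=1$, a thermal state of density $n$, coupling $c$ and temperature $T$ is fixed by the two numbers $\gamma=c/n$ and $\tau=T/n^2$.

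The regimes of the $(\gamma,\tau)$ plane are told apart by the local pair correlation
$g_2=\langle\hat\psi^\dag\hat\psi^\dag\hat\psi\hat\psi\rangle/n^2$.
Kheruntsyan {\em et al.}~\cite{KGDS} showed that it is near $0$ in the Tonks--Girardeau gas, near $1$ in the quasi-condensate and near $2$ in the decoherent gas.
The account of Jiang, Chen and Guan~\cite{JCG} describes how the Yang--Yang equation reduces to Bose--Einstein statistics for $c\to0$ and to Fermi--Dirac statistics for $c\to\infty$.
For the thermal pair correlation it gives
\begin{equation}\label{strong}
g_2\approx\frac{4\pi^2}{3\gamma^2}\Big(1-\frac6\gamma+\frac{\tau^2}{4\pi^2}\Big),
\end{equation}
which is valid at strong coupling and low temperature.

Later work has sharpened this picture regime by regime.
Analytic approximations now cover the asymptotic regimes of the plane~\cite{DeRosi,Kerr}, and the first low-temperature corrections are known at arbitrary coupling~\cite{PR,Rist}.
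Peng, Yu and Guan~\cite{PYG} studied the Gr\"uneisen parameters numerically and by a strong-coupling expansion.
These calculations suggest a simple global law, namely that $g_2$ grows with the temperature.
Yao {\em et al.}~\cite{Yao} describe this growth as the behavior of the uniform gas, and Watson and Kheruntsyan~\cite{WK} rely on it in their analysis of a quantum heat engine.
To our knowledge it has not been proved.
Convexity of the pressure does not decide the matter, because the quantity in question is a mixed second derivative of the free energy.

Here we prove this law for the whole plane.
Let $s$ be the entropy density, $c_V$ the specific heat per length at fixed density, $p$ the pressure and $\Gamma=(\partial p/\partial T)_n/c_V$ the Gr\"uneisen parameter.
Our main result is that, {\em for all $c>0$, $n>0$ and $T>0$,}
\begin{equation}\label{main}
\Big(\frac{\partial g_2}{\partial T}\Big)_{n,c}>0,\qquad
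\Big(\frac{\partial s}{\partial c}\Big)_{n,T}<0,\qquad
0<\Gamma<2 .
\end{equation}
Thus the sign of the thermal term in Eq.~(\ref{strong}) persists through all the crossovers, and the entropy passes monotonically between the two quantum statistics.

In Section~\ref{sec:yy} we reduce Eq.~(\ref{main}) to the sign of one covariance.
Section~\ref{sec:kernel} establishes a pointwise reflection inequality for the dressed scattering kernel, which is the main new ingredient.
In Section~\ref{sec:cov} this inequality is converted into the required sign.
Section~\ref{sec:results} completes the proof and determines the ranges of $g_2$ and $s$.
Section~\ref{sec:exp} discusses measurements, and Section~\ref{sec:out} lists what remains open.

\section{Yang--Yang thermodynamics and the local pair correlation}\label{sec:yy}

\subsection{Equation of state}

The bosons move on a ring of length $L$ with the Hamiltonian
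\begin{equation}
H=-\sum_i\frac{\partial^2}{\partial x_i^2}+2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0 .
\end{equation}
Let $\beta=1/T$ and $a(k)=c/[\pi(c^2+k^2)]$, and let $*$ denote convolution.
Integrals without limits run over the real line.
The Yang--Yang equation and the pressure are
\begin{equation}\label{yy}
\varepsilon=k^2-\mu-T\,a*y,\qquad y=\ln\big(1+\e^{-\beta\varepsilon}\big),\qquad
p=\frac{T}{2\pi}\int y\,\zd k .
\end{equation}
The proof of Eq.~(\ref{main}) takes two facts about the model from the literature.
First, for all $c,T>0$ and real $\mu$, Eq.~(\ref{yy}) has a continuous solution with $\varepsilon-k^2$ bounded~\cite{YY}.
Second, the grand canonical pressure of $H$ converges to $p$ as $L\to\infty$~\cite{DLP,Dorlas}.

Define the filling $\vartheta=1/(1+\e^{\beta\varepsilon})$ and $\vartheta_*=\sup\vartheta<1$.
Since $a>0$ and $\int a=1$, the map $h\mapsto a*(\vartheta h)$ has norm at most $\vartheta_*$ on bounded functions.
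The same estimate, applied to the difference of two solutions, shows that $\varepsilon$ is unique and hence even.
By the implicit function theorem, $\varepsilon-k^2$ depends smoothly on $(\mu,T,c)$ in the supremum norm.
All derivatives of $a$ are integrable, so $\varepsilon-k^2$ has bounded $k$-derivatives, and $\vartheta$ and its derivatives have Gaussian decay.
This justifies the differentiations and integrations by parts below.
We call a function {\em regular} if it is smooth and it and each of its derivatives are polynomially bounded.

With the fugacity $z=\e^{\beta\mu}$, Eq.~(\ref{yy}) reads $\e^y-1=z\e^{-\beta k^2}\e^{a*y}$.
Using $0\le a*y\le\sup y$ and $\vartheta=1-\e^{-y}$, we find
\begin{equation}\label{fug}
\vartheta_*\le z,\qquad
\frac1{1+\e^{\beta k^2}/z}\le\vartheta(k)\le\frac{z\e^{-\beta k^2}}{1-\vartheta_*}.
\end{equation}

The finite-volume pressure is convex in $c$, and its $c$-derivative is $-\langle\hat\psi^\dag\hat\psi^\dag\hat\psi\hat\psi\rangle$.
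Derivatives of convex functions converge wherever the limit is differentiable.
In the thermodynamic limit we therefore have the Hellmann--Feynman relation~\cite{KGDS}
\begin{equation}\label{hf}
G_2\equiv n^2g_2=-\Big(\frac{\partial p}{\partial c}\Big)_{\mu,T}
=\Big(\frac{\partial f}{\partial c}\Big)_{n,T},
\end{equation}
where $f=\mu n-p$ is the free energy density.
Tan's contact per length is $c^2G_2$.
Equation~(\ref{yy}) gives $p(\ell^2\mu,\ell^2T,\ell c)=\ell^3p(\mu,T,c)$.
Differentiating at $\ell=1$ and introducing the energy density $e=f+Ts$, we recover the known virial identity (see, e.g., Ref.~\cite{DeRosi})
\begin{equation}\label{virial}
cG_2=2e-p .
\end{equation}

\subsection{Dressing as an average}

For a polynomially bounded function $h$, the dressed function is the solution of $h^\dr=h+a*(\vartheta h^\dr)$.
It is given by
\begin{equation}\label{R}
h^\dr(k)=h(k)+\int R(k,q)\vartheta(q)h(q)\,\zd q,\qquad
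R=a+a\vartheta a+a\vartheta a\vartheta a+\cdots .
\end{equation}
The dressed kernel $R$ is positive, bounded and symmetric, and $R(-k,-q)=R(k,q)$.
We put
\begin{equation}
D=1^\dr,\qquad r=\vartheta D,\qquad
\hat R(k,q)=\frac{R(k,q)}{D(k)D(q)},\qquad
\langle h_1,h_2\rangle=\int rh_1h_2\,\zd k .
\end{equation}
Here $r/2\pi$ is the density of quasi-momenta, and $D=1+a*r$ obeys $1\le D\le1/(1-\vartheta_*)$.
It is convenient to normalize the dressing,
\begin{equation}\label{M}
\M h(k)\equiv\frac{h^\dr(k)}{D(k)}=\frac{h(k)}{D(k)}+\int\hat R(k,q)r(q)h(q)\,\zd q .
\end{equation}
The operator $\M$ is an average, since it preserves positivity and $\M1=1$.
It also preserves parity and regularity, and it is symmetric for $\langle\cdot,\cdot\rangle$.
The dressing equation says that $\M=(1+\Delta)^{-1}$, where
\begin{equation}\label{Delta}
\Delta h(k)=\int a(k-q)r(q)\,[h(k)-h(q)]\,\zd q .
\end{equation}

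We now show that {\em $\M$ maps bounded nondecreasing functions to nondecreasing functions}.
The argument is the standard one for monotone jump processes.
Let $\Lambda=2\sup D$ and $\mathcal P=1-\Delta/\Lambda$.
Then $\mathcal P$ is an average as well, and
\begin{equation}\label{series}
\M=\sum_{j\ge0}\frac{\Lambda^j}{(1+\Lambda)^{j+1}}\,\mathcal P^j .
\end{equation}
Take $h$ nondecreasing and $k_1<k_2$, and write $h_i=h(k_i)$.
Because $a$ is even and decreases with $|k|$, we have
\begin{equation}
a(k_2-q)[h(q)-h_2]-a(k_1-q)[h(q)-h_1]\ge-[a(k_1-q)+a(k_2-q)](h_2-h_1)
\end{equation}
in each of the three cases $q\le k_1$, $k_1<q<k_2$ and $q\ge k_2$.
Integrating against $r(q)/\Lambda$ and using $a*r\le\Lambda/2$ gives $\mathcal Ph(k_2)\ge\mathcal Ph(k_1)$.
By Eq.~(\ref{series}), even $\M h-h/(1+\Lambda)$ is nondecreasing.

Three regular functions will carry the thermodynamics:
\begin{equation}\label{uwV}
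u=\M k,\qquad w=\M k^2,\qquad V=w-u^2 .
\end{equation}
The function $u$ is odd, and $w$ and $V$ are even.
Applying the monotonicity to truncations of $h(k)=k$ and removing the truncation, we obtain
\begin{equation}\label{uprime}
u'\ge\frac1{1+\Lambda}>0 .
\end{equation}
The quantity $2u$ is the effective velocity of generalized hydrodynamics, whose monotonicity was discussed in Ref.~\cite{DYC}.
The function $V$ is the variance of the quasi-momentum under the average $\M$.

\subsection{Temperature derivatives}

The following response formulas are of the type used for the covariance matrix in Ref.~\cite{DS}.
We vary $\beta$ and $\alpha=\beta\mu$ at fixed $c$.
Equation~(\ref{yy}) gives $\varepsilon'=2Du$ and $\delta(\beta\varepsilon)=D\,(w\,\delta\beta-\delta\alpha)$.
In terms of the even, positive weight $\nu=\vartheta(1-\vartheta)D^3$ this means
\begin{equation}\label{sigma}
D^2\delta\vartheta=-\nu\,(w\,\delta\beta-\delta\alpha),\qquad
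\sigma\equiv-D^2\vartheta'=2\beta\nu u .
\end{equation}
The function $\sigma$ is odd, and it is positive for $k>0$.

Differentiating $\beta p$ gives $n$ and $e$, and an integration by parts in Eq.~(\ref{yy}) gives $p$:
\begin{equation}\label{nep}
2\pi n=\langle1,\M1\rangle,\qquad
2\pi e=\langle k^2,\M1\rangle,\qquad
\pi p=\langle k,\M k\rangle .
\end{equation}
Since $\delta h^\dr=R(\delta\vartheta\,h^\dr)$ and $R$ is symmetric, we have
\begin{equation}
\delta\langle h_1,\M h_2\rangle=\int D^2\delta\vartheta\;\M h_1\,\M h_2\,\zd k .
\end{equation}
In particular $\partial n/\partial\mu=(\beta/2\pi)\int\nu>0$.
Together with Eq.~(\ref{fug}), this shows that $n$ runs once through $(0,\infty)$ as $\mu$ increases.

Define
\begin{equation}
\bar\phi=\frac{\int\nu\phi}{\int\nu},\qquad
\Cov(\phi_1,\phi_2)=\int\nu\,(\phi_1-\bar\phi_1)(\phi_2-\bar\phi_2)\,\zd k .
\end{equation}
Keeping $n$ fixed requires $\delta\alpha=\bar w\,\delta\beta$.
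With Eq.~(\ref{virial}) and $w=u^2+V$ we arrive at
\begin{align}
c\Big(\frac{\partial G_2}{\partial T}\Big)_n
&=\frac{\beta^2}{\pi}\Cov(V,w)
=\frac{\beta^2}{\pi}\big[\Cov(V,V)+\Cov(V,u^2)\big],\label{dG}\\
\Big(\frac{\partial p}{\partial T}\Big)_n
&=\frac{\beta^2}{\pi}\Cov(u^2,w)
=\frac{\beta^2}{\pi}\big[\Cov(u^2,u^2)+\Cov(V,u^2)\big].\label{dp}
\end{align}
Both derivatives are therefore positive provided that
\begin{equation}\label{goal}
\Cov(V,u^2)>0 .
\end{equation}
The next two sections prove Eq.~(\ref{goal}).

\section{Dressed kernel: from translation to reflection}\label{sec:kernel}

\subsection{Translation identity}

Let $h$ be regular.
Differentiating the dressing equation gives $(h^\dr)'=(h')^\dr+R(\vartheta'h^\dr)$, that is,
\begin{equation}\label{trans}
\frac{(D\,\M h)'(k)}{D(k)}=\M h'(k)-\int\hat R(k,q)\sigma(q)\,\M h(q)\,\zd q .
\end{equation}
The case $h=1$ reads $D'/D=-\int\hat R\sigma$.
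Comparing with Eq.~(\ref{M}), we get
\begin{equation}\label{rprime}
r'=-r\,\M\omega,\qquad \omega\equiv\frac\sigma r=-\frac{\vartheta'D}{\vartheta}.
\end{equation}
The function $\omega=2\beta(1-\vartheta)D^2u$ is odd and regular.
Eliminating $D'$ from Eq.~(\ref{trans}) yields
\begin{equation}\label{A}
\A\M h=\M h',\qquad
\A\phi(k)\equiv\phi'(k)+\int\hat R(k,q)\sigma(q)\,[\phi(q)-\phi(k)]\,\zd q .
\end{equation}
Thus $\A u=1$ and $\A w=2u$.
From the definition of $\A$,
\begin{equation}
\A(u^2)(k)=2u(k)\,\A u(k)+\int\hat R(k,q)\sigma(q)\,[u(q)-u(k)]^2\,\zd q .
\end{equation}
We subtract this from $\A w$ and fold the integral, using that $\sigma$ and $u$ are odd:
\begin{equation}\label{AV}
\A V(k)=\int_0^\infty\frac{\sigma(q)}{D(k)D(q)}
\Big\{R(k,-q)\,[u(k)+u(q)]^2-R(k,q)\,[u(k)-u(q)]^2\Big\}\zd q .
\end{equation}
Without dressing, $R(k,q)[u(k)-u(q)]^2$ equals $a(k-q)(k-q)^2$, which increases with $|k-q|$.
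The braces are then positive for $k,q>0$.
We will show that they remain positive after dressing.

\subsection{Hyperbolic kernels}

For $k,q>0$ put
\begin{equation}
a_\pm(k,q)=a(k-q)\pm a(k+q),\qquad R_\pm(k,q)=R(k,q)\pm R(k,-q).
\end{equation}
Since $\vartheta$ is even, $R_\pm$ is given by the series~(\ref{R}) with $a_\pm$ in place of $a$ and with integrals over $(0,\infty)$.
From $a_+>a_->0$ we get $R_+>R_->0$.
In particular, Eq.~(\ref{M}) shows that
\begin{equation}\label{odd}
h\text{ odd and }h\ge0\text{ on }(0,\infty)\quad\Longrightarrow\quad\M h\ge0\text{ on }(0,\infty).
\end{equation}

Call a symmetric kernel $K(k,q)>0$ on $(0,\infty)^2$ {\em hyperbolic} if every finite matrix $[K(k_i,k_j)]$ has exactly one positive eigenvalue.
Kernels with a hyperbolic reciprocal are the complete Nevanlinna--Pick kernels of interpolation theory, by a theorem of McCullough and Quiggin (see Ref.~\cite{AM}).
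We need only three elementary properties.
\begin{enumerate}
\item[(a)] A kernel $K>0$ of the form $g(k)g(q)$ minus a positive semidefinite kernel is hyperbolic.
\item[(b)] Hyperbolicity is preserved under multiplication by $g(k)g(q)$ with $g>0$, and under pointwise limits that are strictly positive.
\item[(c)] If $K$ is hyperbolic and $x>0$, then the kernel
\begin{equation}\label{N}
N_K(k,q)=1-\frac{K(k,q)K(x,x)}{K(k,x)K(x,q)}
\end{equation}
is positive semidefinite.
\end{enumerate}
Property (c) holds because the Schur complement of the positive entry $K(x,x)$ can have no positive eigenvalue.

Call a pair of positive symmetric kernels $(K_+,K_-)$ {\em admissible} if $1/K_-$ and $K_+/K_-$ are both hyperbolic.
The bare pair is admissible.
Indeed,
\begin{equation}\label{bare}
\frac1{a_-(k,q)}=\frac{\pi}{4c}\,\frac{(k^2-q^2)^2+2c^2(k^2+q^2)+c^4}{kq},\qquad
\frac{a_+(k,q)}{a_-(k,q)}=\frac{k^2+q^2+c^2}{2kq}.
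\end{equation}
Each numerator has the form $g(k)+g(q)$ minus a positive semidefinite kernel, namely $2k^2q^2$ or zero.
Properties (a) and (b) then apply, because
\begin{equation}
2g(k)+2g(q)=[g(k)+1][g(q)+1]-[g(k)-1][g(q)-1].
\end{equation}

The central observation is the following.
{\em If $(K_+,K_-)$ is admissible, $x>0$ and $t_+K_+(x,x)\ge t_-K_-(x,x)>0$, then}
\begin{equation}\label{update}
\tilde K_\pm(k,q)=K_\pm(k,q)+t_\pm K_\pm(k,x)K_\pm(x,q)
\end{equation}
{\em is admissible.}

In the proof all products and quotients of kernels are pointwise.
Put $\lambda_\pm=t_\pm K_\pm(x,x)$ and $E_\pm(k,q)=K_\pm(k,x)K_\pm(x,q)/K_\pm(x,x)$.
Let $N_1=N_{1/K_-}$ and $N_2=N_{K_+/K_-}$, which are positive semidefinite by (c).
The diagonal of $N_1$ is smaller than $1$, and hence $|N_1|<1$ everywhere.
Equation~(\ref{N}) gives
\begin{equation}
K_-=\frac{E_-}{1-N_1},\qquad K_+=E_+\frac{1-N_2}{1-N_1},\qquad
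\tilde K_\pm=K_\pm+\lambda_\pm E_\pm .
\end{equation}
By Schur's product theorem, the kernel
\begin{equation}
F=\frac1{1+\lambda_-(1-N_1)}=\sum_{j\ge0}\frac{\lambda_-^j}{(1+\lambda_-)^{j+1}}N_1^j
\end{equation}
is positive semidefinite.
Using $\lambda_-(1-N_1)F=1-F$, we find
\begin{equation}
\frac1{\tilde K_-}=\frac{1-F}{\lambda_-E_-},\qquad
\frac{\tilde K_+}{\tilde K_-}=\frac{E_+}{E_-}
\Big[\frac{\lambda_+}{\lambda_-}-\Big(N_2+\frac{\lambda_+}{\lambda_-}-1\Big)F\Big].
\end{equation}
Since $\lambda_+\ge\lambda_-$, the last product is positive semidefinite, again by Schur's theorem.
The kernels $E_\pm$ have the form $g(k)g(q)$ with $g>0$.
Both expressions are therefore hyperbolic by (a) and (b), which proves the claim.

We now build up the thermal sea one point mass at a time.
In the series for $R_\pm$, replace $\vartheta(q)\zd q$ by the measure
\begin{equation}
\Theta_J=\sum_{j=1}^{J^2}\epsilon_j\,\delta_{j/J},\qquad
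\epsilon_j=\int_{(j-1)/J}^{j/J}\vartheta\,\zd q .
\end{equation}
Since $|a'/a|\le1/c$, for large $J$ we have
\begin{equation}\label{geom}
\int a_+(k,x)\,\Theta_J(\zd x)\le\e^{1/(cJ)}\vartheta_*\le\frac{1+\vartheta_*}2<1 .
\end{equation}
So the series converge geometrically, for $\Theta_J$ and for every subset of its point masses.

Let $K_\pm$ be the sums of the series for such a subset, and add a further mass $\epsilon$ at $x$.
All terms are positive, and we may group them by the number of visits to $x$.
The result is the update~(\ref{update}) with
\begin{equation}
t_\pm=\epsilon\sum_{j\ge0}\big[\epsilon K_\pm(x,x)\big]^j<\infty .
\end{equation}
Because $K_+\ge K_->0$, we have $t_+K_+(x,x)\ge t_-K_-(x,x)>0$.
Starting from Eq.~(\ref{bare}), induction shows that the pair belonging to $\Theta_J$ is admissible.

As $J\to\infty$, the finite measures $\Theta_J$ converge weakly to $\vartheta(q)\zd q$ on $(0,\infty)$.
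Each term of the series converges, and Eq.~(\ref{geom}) bounds the tails uniformly.
By (b), {\em the pair $(R_+,R_-)$ is admissible}.

\subsection{The reflection inequality}

Let $C=R_+/R_->1$.
We apply (c) to $C$ and test the matrix of $N_C$ at two points $k,q$ on the vector $(1,-1)$.
This gives
\begin{equation}\label{three}
\frac{2C(k,q)}{C(k,x)C(q,x)}\ge\frac{C(k,k)}{C(k,x)^2}+\frac{C(q,q)}{C(q,x)^2}.
\end{equation}
The velocity appears when the third point $x$ is sent to infinity.
We have
\begin{equation}
R_\pm(k,x)=a_\pm(k,x)+\int_0^\infty R_\pm(k,q)\vartheta(q)a_\pm(q,x)\,\zd q ,
\end{equation}
with $x^2a_+(q,x)\to2c/\pi$ and $x^3a_-(q,x)\to4cq/\pi$.
These two functions are bounded by polynomials in $q$, uniformly in $x$, because
$x^2/[(x-q)^2+c^2]\le2(1+q^2/c^2)$.
Dominated convergence and Eq.~(\ref{R}) give
\begin{equation}
x^2R_+(k,x)\to\frac{2c}\pi D(k),\qquad
x^3R_-(k,x)\to\frac{4c}\pi D(k)u(k),\qquad
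\frac{C(k,x)}x\to\frac1{2u(k)} .
\end{equation}
Multiplying Eq.~(\ref{three}) by $x^2/4$ and taking the limit, we obtain
\begin{equation}
2C(k,q)u(k)u(q)\ge C(k,k)u(k)^2+C(q,q)u(q)^2>u(k)^2+u(q)^2 .
\end{equation}
After multiplication by $R_-(k,q)$, this becomes the {\em reflection inequality}
\begin{equation}\label{refl}
R(k,-q)\,[u(k)+u(q)]^2>R(k,q)\,[u(k)-u(q)]^2\qquad(k,q>0).
\end{equation}
Inserting it into Eq.~(\ref{AV}) gives
\begin{equation}\label{sub}
\A V(k)>0\qquad\text{for all }k>0 .
\end{equation}

\section{Thermal covariance: from local to global}\label{sec:cov}

The operator $\A$ is nonlocal, so Eq.~(\ref{sub}) does not by itself make $V$ increasing.
We show instead that for every $b>0$ the $\sigma$-average of $V$ over $(b,\infty)$ exceeds its $\sigma$-average over $(0,b)$.
This weaker statement is enough for Eq.~(\ref{goal}).

\subsection{A two-step deformation of the filling}

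Fix $b>0$, and put $S_<=\int_0^b\sigma$ and $S_>=\int_b^\infty\sigma$.
Let $\chi$ be the odd function with
\begin{equation}
\chi=-\frac1{S_<}\ \text{ on }(0,b),\qquad \chi=\frac1{S_>}\ \text{ on }(b,\infty).
\end{equation}
Then $\sigma\chi$ is even and $\int\sigma\chi=0$.
Define $\xi$ and $X$ by
\begin{equation}\label{xi}
r(k)\xi(k)=\int_k^\infty r\,\M(\omega\chi)\,\zd q,\qquad
X=(1+\Delta)\xi=D\xi-a*(r\xi).
\end{equation}
One may picture $\chi$, $\xi$ and $X$ as the displacements of the level sets of $\vartheta$, of the quasi-momenta and of the Bethe quantum numbers.
Only the definitions are used below.

The function $r\M(\omega\chi)$ is even, and its integral is $\int\sigma\chi=0$.
Hence $\xi$ and $X$ are odd and locally Lipschitz.
We differentiate $\vartheta X=r\xi-\vartheta\,a*(r\xi)$ and use the dressing equation in the form $r\M h-\vartheta\,a*(r\M h)=\vartheta h$.
Almost everywhere, this gives two equivalent equations:
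\begin{align}
(\vartheta X)'&=\vartheta'\,\big[D\chi-a*(r\xi)\big],\label{X1}\\
X'&=\omega\,(\xi-\chi).\label{X2}
\end{align}

\subsection{Sign of the displacement}

We claim that $X\ge0$ on $(0,\infty)$.

The first step is a bound on $\xi$.
For real $k$, let $\psi_k$ be the image under $\M$ of the indicator function of $(k,\infty)$.
It is nondecreasing by Section~\ref{sec:yy}.
The symmetry of $\M$ turns Eqs.~(\ref{xi}) and (\ref{rprime}) into
\begin{equation}
r(k)\xi(k)=\int\sigma\chi\psi_k\,\zd q,\qquad r(k)=\int\sigma\psi_k\,\zd q .
\end{equation}
Subtracting and folding onto $q>0$, we find
\begin{align}
r(k)\Big[\xi(k)-\frac1{S_>}\Big]
&=\frac2{S_>}\int_b^\infty\sigma(q)\psi_k(-q)\,\zd q\nonumber\\
&\quad-\int_0^b\sigma(q)\Big[\frac{\psi_k(q)+\psi_k(-q)}{S_<}
+\frac{\psi_k(q)-\psi_k(-q)}{S_>}\Big]\zd q .
\end{align}
By the monotonicity of $\psi_k$, the first term on the right is at most $2\psi_k(-b)$, and the subtracted integral is at least $2\psi_k(-b)$.
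Therefore $\xi\le1/S_>$ on the whole line.
Since $\xi$ is odd, $\xi$ and $X$ are bounded.

Next consider $k>b$.
There the bracket in Eq.~(\ref{X1}) is at least $(D-a*r)/S_>=1/S_>$, and $\vartheta'<0$.
Integrating from $k$ to infinity gives $\vartheta X\ge\vartheta/S_>$, so that
\begin{equation}\label{outer}
X(k)\ge\frac1{S_>}>0\qquad(k\ge b).
\end{equation}

It remains to show that the open set $\mathcal N=\{k>0:X(k)<0\}\subset(0,b)$ is empty.
Let $Y$ be the odd function equal to $\max(-X,0)$ on $(0,\infty)$.
It is Lipschitz, has compact support and vanishes at $0$.
By Eq.~(\ref{odd}), on $(0,\infty)$ we have $\M Y\ge0$ and $\xi=\M X\ge-\M Y$.
Equation~(\ref{X2}) then gives
\begin{equation}
\int_0^\infty rY'\,\zd k=-\int_{\mathcal N}\sigma\Big(\xi+\frac1{S_<}\Big)\zd k
\le\int_{\mathcal N}\sigma\,\M Y\,\zd k-\frac1{S_<}\int_{\mathcal N}\sigma\,\zd k .
\end{equation}
On the other hand, an integration by parts, Eq.~(\ref{rprime}) and the symmetry of $\M$ give
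\begin{equation}
\int_0^\infty rY'\,\zd k=\int_0^\infty rY\,\M\omega\,\zd k
=\int_0^\infty\sigma\,\M Y\,\zd k\ge\int_{\mathcal N}\sigma\,\M Y\,\zd k .
\end{equation}
Together these imply $\int_{\mathcal N}\sigma\le0$.
Since $\sigma>0$ on $(0,\infty)$, the set $\mathcal N$ is empty, and the claim follows.

\subsection{Superposition of steps}

Put $h=(1+\Delta)V$, which is even and regular, so that $V=\M h$.
Equations~(\ref{xi}) and (\ref{A}) give
\begin{equation}\label{dual}
\int\sigma\chi V\,\zd k=\langle\M(\omega\chi),h\rangle
=\langle\xi,h'\rangle=\langle X,\M h'\rangle
=2\int_0^\infty rX\,\A V\,\zd k .
\end{equation}
The last integral is strictly positive by Eq.~(\ref{sub}), Eq.~(\ref{outer}) and $X\ge0$.

Let $V_0=\int_0^\infty\sigma V/\int_0^\infty\sigma$, and define
\begin{equation}
\Phi(b)=\int_b^\infty\sigma\,(V-V_0)\,\zd k=-\int_0^b\sigma\,(V-V_0)\,\zd k .
\end{equation}
The left side of Eq.~(\ref{dual}) equals $2\Phi(b)(1/S_<+1/S_>)$.
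Hence $\Phi(b)>0$ for every $b>0$.

Finally, set $\chi_*=u-\overline{u^2}/u$ on $(0,\infty)$.
By Eq.~(\ref{sigma}), $\sigma\chi_*=2\beta\nu\,(u^2-\overline{u^2})$, whose integral over $(0,\infty)$ vanishes.
Therefore
\begin{equation}\label{final}
\Cov(V,u^2)=T\int_0^\infty\sigma\chi_*(V-V_0)\,\zd k
=T\int_0^\infty\Phi\,u'\Big(1+\frac{\overline{u^2}}{u^2}\Big)\zd k>0 .
\end{equation}
The integration by parts has no boundary terms.
Near the origin $\Phi=O(k^2)$ and, by Eq.~(\ref{uprime}), $\chi_*=O(1/k)$.
At infinity $\Phi$ has Gaussian decay.
This proves Eq.~(\ref{goal}).

\section{Pair correlation, quantum statistics and caloric effect}\label{sec:results}

\subsection{The main inequalities}

Equations~(\ref{dG}), (\ref{dp}) and (\ref{final}) show that
\begin{equation}
\Big(\frac{\partial G_2}{\partial T}\Big)_n>0,\qquad
\Big(\frac{\partial p}{\partial T}\Big)_n>0 .
\end{equation}
The first inequality is the statement on $g_2$ in Eq.~(\ref{main}), and it applies equally to the contact $c^2G_2$.
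Since the compressibility is positive, the second one says that the gas expands when it is heated at constant pressure.

From Eq.~(\ref{hf}) and $s=-(\partial f/\partial T)_{n,c}$ we have the Maxwell relation
\begin{equation}\label{maxwell}
\Big(\frac{\partial s}{\partial c}\Big)_{n,T}=-\Big(\frac{\partial G_2}{\partial T}\Big)_{n,c}<0 .
\end{equation}
Differentiating Eq.~(\ref{virial}) gives $2c_V=(\partial p/\partial T)_n+c(\partial G_2/\partial T)_n$, a sum of two positive terms.
Hence $0<\Gamma<2$, and the proof of Eq.~(\ref{main}) is complete.

The bound $2$ cannot be lowered.
It is the value of $\Gamma$ in the ideal gases, and it is approached at strong coupling~\cite{PYG}.
The interaction Gr\"uneisen parameter of Ref.~\cite{PYG} obeys
\begin{equation}\label{gint}
\Gamma_{\rm int}=\frac cT\Big(\frac{\partial T}{\partial c}\Big)_{s,n}=2-\Gamma\in(0,2).
\end{equation}
The interaction-driven caloric effect thus has the same sign in every thermal state.

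\subsection{From the ground state to the decoherent gas}

The limiting values of $g_2$ are well known~\cite{KGDS}.
We derive them briefly in order to fix the exact range.

As $T\to0$, the free energy density tends to the ground-state energy density $n^3e_0(\gamma)$~\cite{YY,Koz}, where $e_0$ is the smooth function of Ref.~\cite{LL}.
Since $f$ is concave in $c$, its derivative converges too, and $g_2\to e_0'(\gamma)$.

For high temperatures put $h=\Delta k=(ka)*r$, so that $k-u=\M h$.
Equations~(\ref{virial}) and (\ref{nep}) give
\begin{equation}
\pi cG_2=\langle k,k-u\rangle=\langle k,h\rangle-\langle h,\M h\rangle .
\end{equation}
We symmetrize the first term and use $k^2a(k)=c/\pi-c^2a(k)$.
The result is
\begin{equation}\label{def}
2n^2-G_2=\frac c{2\pi}\int r\,(a*r)\,\zd k+\frac1{\pi c}\langle h,\M h\rangle .
\end{equation}
The operator $\Delta$ is nonnegative for $\langle\cdot,\cdot\rangle$, so $0\le\langle h,\M h\rangle\le\langle h,h\rangle$.
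The Fourier transform of $ka(k)$ is bounded by $c$.
With $r_*=\sup r$ we obtain
\begin{equation}
0<2-g_2\le\gamma\,(r_*+2r_*^2).
\end{equation}
At fixed $n$, the inequality $2\pi n\ge\int\vartheta$ and Eq.~(\ref{fug}) force $z\to0$ as $T\to\infty$.
Then $r_*\le z/(1-z)\to0$, and $g_2\to2$.

We conclude that {\em for each $\gamma>0$, the map $\tau\mapsto g_2(\gamma,\tau)$ is a smooth, strictly increasing bijection from $(0,\infty)$ onto $(e_0'(\gamma),2)$, with a smooth inverse.}

\subsection{From Bose--Einstein to Fermi--Dirac statistics}

The Yang--Yang pressure tends to that of the ideal Bose gas for $c\to0$ and $\mu<0$, and to that of the ideal spinless Fermi gas for $c\to\infty$~\cite{YY}.
By convexity in $\mu$, the free energy at fixed $n$ and $T$ has the corresponding limits.
By concavity in $T$, so does the entropy.
Equation~(\ref{maxwell}) therefore implies that $s$ decreases strictly from one ideal value to the other, and in particular
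\begin{equation}\label{BF}
s_{\rm FD}(n,T)<s(n,T,c)<s_{\rm BE}(n,T)\qquad(0<c<\infty).
\end{equation}

\section{Experimental implications}\label{sec:exp}

The local pair correlation has been measured by photoassociation~\cite{KWW}, and the contact has been extracted from the tails of the momentum distribution~\cite{Huang}.
For a uniform gas in thermal equilibrium with known $n$ and $c$, our result shows that either quantity determines the temperature uniquely, in every regime.
Equation~(\ref{gint}) shows that lowering $c$ adiabatically, with the gas kept in thermal equilibrium, always cools it.
This is the stroke used in the interaction-driven engine of Ref.~\cite{Chen}.

The sudden-quench Otto cycle of Ref.~\cite{WK} runs between a cold state $(\gamma_1,\tau_1)$ and a hot state $(\gamma_2,\tau_2)$ with $\gamma_2>\gamma_1$.
It delivers work exactly when $g_2(\gamma_2,\tau_2)>g_2(\gamma_1,\tau_1)$.
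Concavity of $f$ in $c$ gives $g_2(\gamma_2,\tau_1)\le g_2(\gamma_1,\tau_1)<2$.
Hence, for any $\gamma_1<\gamma_2$ and $\tau_1$, there is a single finite threshold for $\tau_2$, and the cycle is an engine precisely above it.

The condition of fixed density is essential.
In a harmonic trap the cloud spreads as it is heated, and the total contact passes through a maximum~\cite{Yao}.
By Eq.~(\ref{main}), within the local density approximation this maximum can only come from the change of the density profile.

\section{Outlook}\label{sec:out}

We have proved that the pair correlation of the uniform Lieb--Liniger gas increases with the temperature, that its entropy decreases with the repulsion, and that $0<\Gamma<2$.
These statements hold in every thermal state with $c>0$.
They follow from the reflection inequality~(\ref{refl}), whose derivation used the Lorentzian form of the kernel together with the evenness, decay and bound $\vartheta_*<1$ of the filling.
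It may therefore also be useful for symmetric generalized Gibbs ensembles.

Two questions are left open.
We do not expect the lower bound $\Gamma>0$ to be optimal.
In the Luttinger liquid regime $\Gamma\to1+\zd\ln v_{\rm s}/\zd\ln n$, where $v_{\rm s}$ is the sound velocity, and this tends to $3/2$ at weak coupling.
We conjecture that $\Gamma>3/2$ in all thermal states, but we have not proved it.
It would also be interesting to know whether the three-body and higher local correlations increase with the temperature.
Our argument does not extend to them directly, because it relies on the virial identity~(\ref{virial}).

\end{document}
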